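\documentclass{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\DD}{\tilde D}
\newcommand{\f}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\nil}{\mathfrak n}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
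\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Rigid and non-rigid $K$-trivial contractions]{Rigid and non-rigid $K$-trivial extremal contractions of smooth 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when a $K$-trivial extremal contraction of a divisor $D$ in a smooth threefold to a point is analytically rigid. This happens for every $D$ of degree $\geq5$, normal or not, for three types of quartic del Pezzo surfaces, for cubic surfaces with a single node, and in no other case. Tam\'as had proved rigidity for normal $D$ of degree $\geq5$. We also classify the contractions of degree $\geq3$ up to analytic isomorphism, and find in every degree the smallest infinitesimal neighborhood of $D$ that determines the contraction.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that an extremal contraction of a smooth projective 3-fold sends a divisor $D$ to a point. If the canonical class is negative on the contracted curves, Mori's classification \cite{Mori} shows that $D$ and its normal bundle determine the contraction in an analytic neighborhood of $D$. Tam\'as \cite{T1,T2} called this property \emph{analytic rigidity}. She proved it for $K$-trivial contractions whose exceptional divisor is normal of degree $\geq5$, leaving open the non-normal divisors and those of degree $\leq4$. We settle all the remaining cases.

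\begin{theorem}[Main Theorem]\label{T:main}
Let $\f\colon X\to Y$ be a $K$-trivial extremal contraction of a smooth complex projective 3-fold which contracts a divisor $D$ to a point $q$, and put $d=(\omega_D^2)$. Then $\f$ is analytically rigid if and only if one of the following holds:
\begin{enumerate}
\item $d\geq5$;
\item $d=4$, and $D\subset\PP^4$ is smooth, or its only singularity is one node, or its only singularities are two nodes and the line joining them is not contained in $D$;
\item $d=3$, and the only singularity of $D$ is one node.
\end{enumerate}
If $D$ is a smooth cubic, there are exactly two analytic types of $K$-trivial extremal contractions with exceptional divisor $D$. In all the other non-rigid cases there are uncountably many.
\end{theorem}

Much of the failure of rigidity is explained by one invariant. The sheaf of K\"ahler 3-forms $\Omega^3_D=\bigwedge^3\Omega^1_D$ is supported on the singular locus of the surface $D$. A volume form on a neighborhood of $D$ in $X$ restricts to a generator $\theta_\f$ of this sheaf, well defined up to a constant.

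\begin{theorem}\label{T:class}
For $d\geq4$, the isomorphism class of the pair $(D,\C^*\theta_\f)$ is a complete analytic invariant of $\f$. For $d=3$, two contractions are analytically isomorphic if and only if their pairs are isomorphic and the two singularities $q\in Y$ are both quasi-homogeneous or both not. For $d=3,4$, every generator of $\Omega^3_D$ occurs.
\end{theorem}

In degrees 1 and 2 we do not give a list of analytic types. We do obtain, in all degrees, the optimal substitute for rigidity.

\begin{theorem}\label{T:order}
Put $N=6,4,3,2,1$ for $d=1$, $d=2$, $d=3$, $d=4$, $d\geq5$ respectively. Then the scheme $ND=(D,\OO_X/\I_D^N)$ determines the analytic type of $\f$, and for no $d\leq4$ can $N$ be lowered. For $d\leq3$, the analytic type is also determined by the scheme $(N-1)D$ together with whether or not $q\in Y$ is quasi-homogeneous.
\end{theorem}

The possible exceptional divisors were described by Gross \cite{Gross} and Wilson \cite{Wilson}, building on Reid \cite{R1,R2}, and rigidity for smooth $D$ of degree $\geq5$ goes back to that work. Non-normal divisors have degree 7, and G.~Kapustka \cite[Theorem 2.5]{Kap} showed that they do occur. For $d\leq3$, the point $q\in Y$ is a three-dimensional, possibly weighted, version of Luengo's superisolated singularities \cite{Lu}. If moreover $D$ is smooth, it is semi-quasi-homogeneous, and our statements in that case follow from the classical theory of Arnold \cite{Arn}.

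For $d\geq4$ we follow the plan of \cite{T1}, which rests on the method of Grauert \cite{Gra} and Hironaka--Rossi \cite{HR}: we compare the schemes $2D$, and then show that the higher obstructions vanish. The new point is that $2D$ is classified by the orbit of $\theta_\f$ under $\Aut(D)\times\C^*$ (\S\ref{S:formal}). We prove the vanishing and study these orbits in \S\ref{S:normal} for normal $D$, and in \S\ref{S:nonnormal} for non-normal $D$. For $d\leq3$ the obstruction groups need not vanish, and we work instead with the relations among the partial derivatives of the equation of $D$ (\S\ref{S:low}). Section \ref{S:ex} gives examples and completes the proofs.

\begin{remark}\label{R:gap}
In \cite[\S4.2.3]{T1} it is asserted that $H^1(D,\T_D\otimes\I_D/\I_D^2)=0$ implies the uniqueness of $2D$. For singular $D$ this is not so, because of the invariant $\theta_\f$ (Example \ref{E:quartic}). We therefore include a proof for normal $D$ of degree $\geq5$, which confirms the main theorem of \cite{T1}.
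\end{remark}

\noindent{\bf Conventions/Notations.}
\begin{enumerate}
\item The ground field is $\C$. We use GAGA without comment.
\item $\Omega^i_D$ denotes K\"ahler forms, $\T_D$ is the dual of $\Omega^1_D$, and $L_\xi$ is the Lie derivative along a vector field $\xi$.
\item A node is an $A_1$-singularity. A hypersurface germ is quasi-homogeneous if in some coordinates it has a weighted homogeneous equation with positive weights.
\item The \emph{Koszul fields} of a function $g$ are the combinations, with functions as coefficients, of the fields $(\p_ig)\p_j-(\p_jg)\p_i$.
\end{enumerate}

\section{Preliminaries}

\subsection{$K$-trivial contractions}

\begin{definition}
By a \emph{contraction} we mean a birational morphism $\f\colon X\to Y$ from a smooth projective 3-fold onto a normal projective variety, whose exceptional locus is an irreducible divisor $D$, such that $\f(D)$ is a point $q$, the divisor $-D$ is $\f$-ample, and $(K_X\cdot C)=0$ for all curves $C\subset D$. It is \emph{extremal} if these curves are numerically proportional on $X$.

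Two contractions are \emph{isomorphic}, or of the same analytic type, if they are analytically isomorphic over neighborhoods of $q$ and $q'$. They are \emph{$m$-equivalent} if the schemes $mD$ and $mD'$ are isomorphic. A contraction is \emph{analytically rigid} if it is isomorphic to every contraction 1-equivalent to it.
\end{definition}

In the extremal case the irreducibility of $D$ and the ampleness of $-D$ are automatic \cite[\S2.1]{T1}. By the base point free theorem, $\omega_X$ is trivial near $D$. Hence $\f$ is crepant and $\N_{D/X}\simeq\omega_D$. In particular no condition on normal bundles is needed, and our notion of rigidity is that of \cite{T1}.

\subsection{The exceptional divisor}\label{S:D}

The surface $D$ is Gorenstein, and $\OO_D(1):=\omega_D^{-1}$ is ample. Put $R=\bigoplus_nH^0(\OO_D(n))$. We use the following facts from \cite{HW} and \cite[0.5, 4.10]{R2}.
\begin{enumerate}
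\item $H^1(\OO_D(n))=0$ for all $n$, so $R$ is Cohen--Macaulay. If $d\geq3$, then $R$ is generated in degree 1 and $D\subset\PP^d$. If $d\geq4$, the ideal of $D$ is generated by quadrics.
\item If $d\leq4$, then $R=S/(f)$ for a graded polynomial ring $S$, and $D$ lies in the smooth locus of $\operatorname{Proj}S$. For $d=4$, $f$ is a pair of quadrics in five variables. For $d=3,2,1$, it is one form of degree $N$ in variables of weights $(1,1,1,1)$, $(1,1,1,2)$, $(1,1,2,3)$.
\item If $D$ is normal, then it has at most rational double points, or it is a cone over an elliptic curve.
\end{enumerate}
Since $D\subset X$ has only hypersurface singularities, it is not a cone in $\PP^d$ when $d\geq4$. If $D$ is normal, all its singularities are quasi-homogeneous.

Let $\J\subset\OO_D$ be the Jacobian ideal, generated by the partial derivatives of a local equation of $D$ in a smooth 3-fold, and let $Z$ be the subscheme it defines. Then
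\begin{equation}\label{E:Z}
\Omega^3_D=\omega_X\otimes\OO_Z\simeq\OO_Z,\qquad
\mathcal Ext^1(\Omega^1_D,\OO_D)=\N_{D/X}\otimes\OO_Z\simeq\OO_Z(-1).
\end{equation}
If $d\leq4$, the second sheaf is also a quotient of a sum of copies of $\OO_D(N)$, by (2). So $Z$ contains no curve, and \emph{$D$ is normal whenever $d\leq4$}. For normal $D$ we write $\tau$ for the length of $Z$.

\subsection{Equations for the singularity at $q$}\label{S:eq}

Put $I_n=\f_*\OO_X(-nD)$. As $X$ is smooth and $\f$ is crepant, $D$ is the only divisor over $q$ of discrepancy zero. So the ideals $I_n$ and $X=\operatorname{Proj}\bigoplus_{n\geq0}I_n$ depend only on the germ $(Y,q)$. By Artin approximation \cite{Artin}, two contractions are therefore isomorphic if and only if $\hat\OO_{Y,q}\simeq\hat\OO_{Y',q'}$.

Serre vanishing and descending induction, using $H^1(\OO_D(n))=0$, give $R^1\f_*\OO_X(-nD)=0$ for all $n\in\mathbb Z$. Thus $I_n/I_{n+m}=H^0(\OO_X(-nD)|_{mD})$, and in particular $\bigoplus I_n/I_{n+1}=R$.

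Let $d\leq4$. Lifting the generators and relations of $R$, we get $\hat\OO_{Y,q}=\hat S/(F)$, where
\[
F=f+f_{N+1}+f_{N+2}+\cdots,\qquad\deg f_k=k,
\]
and $I_\bullet$ is the filtration by weighted order (compare \cite[Theorem 2.11]{R1}). For $d=4$, each term is a pair of forms. Along $D$, the 3-fold $X$ is the weighted blow-up, given in the total space of $\OO(-1)$ over $\operatorname{Proj}S$ by
\[
\tilde F:=f+tf_{N+1}+t^2f_{N+2}+\cdots=0,\qquad\deg t=-1.
\]
We call a series $F$ with initial term $f$ \emph{admissible} if $\{\tilde F=0\}$ is smooth along $t=0$. For $d\leq3$ this means that $f_{N+1}$ has no zero on $Z$.

The next lemma produces extremal contractions from a Lefschetz theorem for class groups, as is done in \cite{Kap}.

\begin{lemma}\label{L:realize}
Every admissible polynomial $F$ defines the singularity of an extremal contraction.
\end{lemma}

\begin{proof}
By \cite[Theorem 1]{RS}, on a normal projective variety of dimension $\geq4$, restriction to a general member of an ample base point free linear system is an isomorphism of class groups.

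Let $F^{(1)},\dots,F^{(c)}$, with $c\leq2$, be the components of $F$. Let $q$ be the origin of $\C^{3+c}\subset W_0:=\PP^{3+c}$, with ideal $\mathfrak m$. The germ $\{F=0\}$ is an isolated complete intersection singularity, so for $n\gg0$ its type is unchanged by adding terms in $\mathfrak m^n$ to the equations. Given $W_{i-1}$, put $\mathfrak a=(F^{(i)})+\mathfrak m^n$. The hypersurfaces of large degree containing $V(\mathfrak a)$ induce an ample base point free system on the normalized blow-up of $\mathfrak a$ in $W_{i-1}$. Let $W_i\subset W_{i-1}$ be the image of a general member. By induction, $W_i\setminus\{q\}$ is smooth and its class group is generated by the hyperplane class.

Then $Y=W_c$ is normal and has the required germ at $q$. Its weighted blow-up $X$ is smooth and projective, with $\N_{D/X}\simeq\omega_D$. Finally, $\Pic X$ is generated by $D$ and the pull-back of a hyperplane, so $X\to Y$ is extremal.
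\end{proof}

\begin{lemma}\label{L:jets}
Let $d\leq3$ and $m\geq2$. The contractions given by $F$ and $F'$ are $m$-equivalent if and only if $u\cdot\Phi(F')-F$ has order $\geq N+m$ for some unit $u$ and some automorphism $\Phi$ of $\hat S$ preserving the filtration.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. Conversely, identify $mD$ with $mD'$. Let $\mathcal L=\OO_X(-D)|_{mD}$, with its natural map $t\colon\mathcal L\to\OO_{mD}$, and define $\mathcal L',t'$ likewise. Since $H^1(\OO_D(j))=0$ for all $j$, the map $\Pic(mD)\to\Pic(D)$ is injective, so $\mathcal L\simeq\mathcal L'$. Both $t$ and $t'$ map onto the nilradical, so they differ by a global unit on $(m-1)D$. This unit lifts to $mD$, and we may assume $t=t'$. We obtain an isomorphism of graded $\C[t]$-algebras
\[
S[t]/(t^m,\tilde F')\simeq\bigoplus_{n\in\mathbb Z}H^0(\mathcal L^n)\simeq S[t]/(t^m,\tilde F).
\]
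Lift it to a graded endomorphism of $S[t]$. This is invertible modulo $t$, as the variables have weight $<N$. Setting $t=1$ gives $\Phi$.
\end{proof}

\section{Formal equivalence and the invariant $\theta_\f$}\label{S:formal}

Let $\Theta(D)\subset H^0(\Omega^3_D)$ be the Zariski open set of generators. It is a point if $D$ is smooth. The algebraic group $\Gamma=\Aut(D)\times\C^*$ acts on it.

\begin{definition}
We let $\theta_\f\in\Theta(D)$ be the image under \eqref{E:Z} of a generator of $\omega_X|_D\simeq\OO_D$.
\end{definition}

Since $\Omega^1_X|_D=\Omega^1_{2D}|_D$, the orbit $\Gamma\theta_\f$ depends only on the scheme $2D$. The converse holds under the condition
\begin{equation}\label{E:V}
H^1(\T_D(k))=H^1(\J(k))=0\qquad\text{for all }k\geq1.
\end{equation}

\begin{proposition}\label{P:formal}
If $D$ satisfies \eqref{E:V}, then two contractions $\f,\f'$ with exceptional divisor $D$ and with $\Gamma\theta_\f=\Gamma\theta_{\f'}$ are isomorphic.
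\end{proposition}

\begin{proof}
Identify $D$ with $D'$ so that there are generators $\Omega$ of $\omega_X|_D$ and $\Omega'$ of $\omega_{X'}|_D$ with the same image in $\Omega^3_D$. Consider the sheaf, in the analytic topology, of local isomorphisms $\psi\colon2D\to2D'$ that restrict to the identity on $D$ and satisfy $\psi^*\Omega'=\Omega$.

This sheaf has sections near every point. Indeed, two embeddings of a germ into smooth germs of the same dimension are equivalent, so the identity of $D$ extends to a local isomorphism $\psi\colon X\to X'$. Then $\psi^*\Omega'=u\Omega$ with $u\equiv1\pmod\J$. Let $g(y_1,y_2,y_3)$ be a local equation of $D$ in $X$. The substitution $y_i\mapsto y_i+ga_i$ is the identity on $D$ and multiplies $\Omega$ by $1+\sum a_i\p_ig$. We can choose the $a_i$ so that this factor is $u^{-1}$.

By the same formula, two local sections differ by a substitution with $\sum a_i\p_ig=0$ on $D$. So the sheaf is a torsor under $\T_D\otimes\I_D/\I_D^2\simeq\T_D(1)$. By \eqref{E:V} it has a global section, which is a 2-equivalence.

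For $m\geq2$, an $m$-equivalence extends locally to an $(m+1)$-equivalence by lifting coordinates, and the extensions form a torsor under $\T_X|_D(m)$. The exact sequence
\[
0\to\T_D(m)\to\T_X|_D(m)\to\J(m-1)\to0
\]
and \eqref{E:V} give $H^1(\T_X|_D(m))=0$. So we get a compatible system of $m$-equivalences, and $\hat\OO_{Y,q}\simeq\hat\OO_{Y',q'}$ by the theorem on formal functions.
\end{proof}

The tangent space to the orbit of $\theta\in\Theta(D)$ is
\[
V_\theta=\C\theta+\{L_\xi\theta:\xi\in H^0(\T_D)\}\subset H^0(\Omega^3_D).
\]
If $V_\theta=H^0(\Omega^3_D)$ for every $\theta$, then all orbits are open, so $\Gamma$ is transitive. If $V_\theta\neq H^0(\Omega^3_D)$ for every $\theta$, there are uncountably many orbits. To compute $L_\xi\theta$ locally, we write $\theta=u\,dy$ with $dy=dy_1\wedge dy_2\wedge dy_3$, and lift $\xi$ to $\C^3$. Then
\begin{equation}\label{E:div}
L_\xi\theta=\dv(u\xi)\,dy\pmod\J.
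\end{equation}

\section{Normal del Pezzo surfaces of degree $\geq4$}\label{S:normal}

In this section $D\subset\PP=\PP^d$ has at most rational double points, and $d\geq4$.

\subsection{Vector fields and K\"ahler differentials}

Contracting a 1-form with a section of $\omega_D^{-1}$ gives a map $\Omega^1_D(1)\to\T_D$, which is an isomorphism on the smooth locus. Let $\Q$ be its cokernel. As the kernel and $\Q$ have finite length, there are exact sequences
\begin{equation}\label{E:Q}
H^0(\T_D(k))\to H^0(\Q(k))\to H^1(\Omega^1_D(k+1))\to H^1(\T_D(k))\to0.
\end{equation}

\begin{lemma}\label{L:local}
For every $\theta\in\Theta(D)$, the map $\xi\mapsto L_\xi\theta$ induces an isomorphism of vector spaces $H^0(\Q)\to H^0(\Omega^3_D)$.
\end{lemma}

\begin{proof}
At a singular point, choose an equation $g$ with $Eg=g$, where $E=\sum q_iy_i\p_i$ and $q_i>0$. The image of $\Omega^1_D(1)$ consists of the Koszul fields of $g$. Since the $\p_ig$ form a regular sequence, every field on $\C^3$ killing $g$ is Koszul. Hence $\Q$ is generated by $E$. It is killed by $\J$, because $(\p_ig)E-g\p_i$ kills $g$. So the length of $\Q$ is at most that of $\OO_Z$.

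By \eqref{E:div}, $L_\xi\theta=0$ for Koszul fields $\xi$, while
\[
L_{hE}(u\,dy)=(E+q_1+q_2+q_3)(hu)\,dy.
\]
The operator $E+q_1+q_2+q_3$ has positive eigenvalues on $\OO_Z$, and $u$ is a unit. So the map is surjective, hence bijective.
\end{proof}

\begin{lemma}\label{L:omega}
We have $H^1(\Omega^1_D(k+1))=0$ for $k\geq1$. The space $H^1(\Omega^1_D(1))$ is zero if $d\geq5$, and has dimension 2 if $d=4$.
\end{lemma}

\begin{proof}
Let $k\geq0$. By the Euler sequence, $H^0(\T_\PP|_D(-k-2))=0$, and $H^1(\T_\PP|_D(-k-2))$ is dual to the cokernel of $R_1\otimes R_k\to R_{k+1}$, which is zero. Serre duality and the conormal sequence now give
\begin{equation}\label{E:dual}
H^1(\Omega^1_D(k+1))^*\simeq\Ext^1(\Omega^1_D,\OO_D(-k-2))\simeq H^0(\N_{D/\PP}(-k-2)).
\end{equation}
The sheaf $\N_{D/\PP}$ embeds in a sum of copies of $\OO_D(2)$, and equals $\OO_D(2)^2$ if $d=4$. This leaves the case $k=0$, $d\geq5$.

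A section $s$ of $\N_{D/\PP}(-2)$ assigns a constant $s(Q)$ to each quadric $Q$ containing $D$, and these constants determine $s$. If $Q$ is singular at a smooth point of $D$, its class in the conormal sheaf vanishes there, so $s(Q)=0$. It suffices to show that such quadrics span.

A general $\PP^{d-2}$ meets $D$ transversally in $d$ points in linearly general position. We take them to be the $d-1$ coordinate points and $(1:\dots:1)$. As $R$ is Cohen--Macaulay, restriction identifies the quadrics containing $D$ with the quadrics of $\PP^{d-2}$ through these points. The latter are spanned by the $x_i(x_j-x_l)$ with $i,j,l$ distinct. Since $d-1\geq4$, each of these is singular at a coordinate point. By transversality, so is the corresponding quadric containing $D$.
\end{proof}

\subsection{The vanishing of the obstructions}

Suppose for the moment that $d=4$. A general quadric containing $D$ is smooth, by Bertini's theorem and because $D$ has isolated hypersurface singularities. So we may write $D=\{Q_1=Q_2=0\}$, with $Q_1=x^{\mathsf T}x$ and $Q_2=x^{\mathsf T}Ax$ for a symmetric matrix $A$. The scheme $Z$ is cut out on $D$ by the $2\times2$ minors of $(x,Ax)$. Therefore
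\[
Ax=\lambda x\quad\text{on }Z,\qquad\text{for a unique }\lambda\in H^0(\OO_Z).
\]
The Jacobian matrix of $(Q_1,Q_2)$ gives an exact sequence
\begin{equation}\label{E:jac}
0\to\A\to\OO_D(1)^5\to\OO_D(2)^2\to\mathcal Ext^1(\Omega^1_D,\OO_D)\simeq\OO_Z(2)\to0,
\end{equation}
whose last map is $(a,b)\mapsto b-\lambda a$. Here $\A$ is the Atiyah extension $0\to\OO_D\to\A\to\T_D\to0$ of $\OO_D(1)$.

\begin{proposition}\label{P:V}
Condition \eqref{E:V} holds for every normal $D$ of degree $\geq4$.
\end{proposition}

\begin{proof}
The statement on $\T_D(k)$ follows from \eqref{E:Q} and Lemma \ref{L:omega}. For $\J(k)$ we need $H^0(\OO_D(k))\to H^0(\OO_Z(k))$ to be surjective, and it is enough to take $k=1$. (For $d\geq5$, \cite[\S5]{T1} obtains this by case-by-case computation.) Blowing up $d-4$ general points gives a quartic del Pezzo surface with the same singularities and fewer anticanonical sections. So we may assume $d=4$.

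We claim that $\Hom(\A,\OO_D)=0$. A homomorphism that is nonzero on $\OO_D$ splits the Atiyah extension. It thus gives a connection on $\OO(1)$ over a smooth hyperplane section, which is impossible. Any other homomorphism is a section of $\T_D^\vee\simeq\T_D(-1)\subset\T_\PP|_D(-1)$. By the Euler sequence it comes from a constant vector field on $\C^5$ killing $Q_1$ and $Q_2$. This field is zero, as $D$ is not a cone.

By duality $H^2(\A(-1))=0$. Since $H^1(\OO_D)=0$, twisting \eqref{E:jac} by $\OO_D(-1)$ shows that every section of $\OO_Z(1)$ has the form $b-\lambda a$, with $a,b$ linear forms. But $\lambda a$ is itself the restriction of a linear form, because $\lambda x=Ax$.
\end{proof}

\subsection{The orbits}

\begin{proposition}\label{P:five}
If $D$ is normal and $d\geq5$, then $\Gamma$ is transitive on $\Theta(D)$.
\end{proposition}

\begin{proof}
By \eqref{E:Q} and Lemma \ref{L:omega}, $H^0(\T_D)\to H^0(\Q)$ is surjective. By Lemma \ref{L:local}, $V_\theta=H^0(\Omega^3_D)$ for every $\theta$.
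\end{proof}

\begin{proposition}\label{P:four}
Let $d=4$. Then $\Gamma$ is transitive on $\Theta(D)$ for the surfaces in Theorem \ref{T:main}(2), and has uncountably many orbits for all the others. Every orbit comes from an extremal contraction.
\end{proposition}

\begin{proof}
Let $c$ be a cubic form with no zero on $Z$. Then $F=(Q_1,Q_2+c)$ is admissible. Near $Z$, the 3-fold $X$ is the graph $t=-Q_2/c$ over the quadric $W=\{Q_1=0\}$. If $\eta$ generates $\omega_W(3)$, the volume form of $X$ is the residue of $dt\wedge\eta/(Q_2+tc)$. Hence $\theta_\f=(\eta/c)|_Z$. By Proposition \ref{P:V}, $c|_Z$ can be any generator of $\OO_Z(3)$. With Lemma \ref{L:realize} this proves the last assertion. From now on let $Z\neq\emptyset$.

\emph{Suppose that $\lambda$ is not constant.} The local-to-global sequence, with \eqref{E:dual} and \eqref{E:jac}, identifies $H^1(\T_D(-2))$ with the kernel of
\[
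\Ext^1(\Omega^1_D,\OO_D(-2))=\C^2\to H^0(\OO_Z),\qquad(a,b)\mapsto b-\lambda a.
\]
This kernel is zero. The reflexive sheaf $\T_D$ is Cohen--Macaulay with dual $\T_D(-1)$, so Serre duality gives $H^1(\T_D)=0$. By \eqref{E:Q} and Lemma \ref{L:omega}, the image of $H^0(\T_D)$ has codimension 2 in $H^0(\Q)$. By Lemma \ref{L:local}, each $V_\theta$ is a proper subspace, so there are uncountably many orbits.

Such a surface is not in our list. Indeed, $\lambda$ is constant if $Z$ is one reduced point. If $\lambda$ takes different values at two nodes, these are orthogonal for both $Q_1$ and $Q_2$, so the line joining them lies on $D$.

\emph{Suppose that $\lambda$ is constant.} Replacing $Q_2$ by $Q_2-\lambda Q_1$, we may assume $\lambda=0$. Then $Z=\PP(\ker A)\cap W$ as schemes. As $Z$ is finite, $\PP(\ker A)$ is a point, or a line not contained in $W$. If it is a point, then $D$ has one node and $\C^*$ is already transitive.

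If it is a line, it is not tangent to $W$. Otherwise $Z$ would be a point of length 2, so $Q_2|_W$ would have the local form $y_1^3+y_2y_3$, with $Z=\{y_1^2=y_2=y_3=0\}$. This function has order 3 on any smooth arc in $W$ containing $Z$. But such an arc is tangent to $\PP(\ker A)$, so $Q_2$ has order $\geq4$ on it.

Thus $D$ has exactly two nodes, on a line not contained in $D$. In suitable coordinates $Q_1=x_0x_1+q_1(x_2,x_3,x_4)$ and $Q_2=q_2(x_2,x_3,x_4)$. The automorphism $(x_0,x_1)\mapsto(sx_0,s^{-1}x_1)$ acts on the two stalks of $\Omega^3_D$ by $s^{-3}$ and $s^3$. Together with the scalars, these act transitively on $\Theta(D)=(\C^*)^2$.
\end{proof}

\section{Non-normal del Pezzo surfaces}\label{S:nonnormal}

\subsection{Description of the surfaces}

Let $D$ be non-normal. By \S\ref{S:D}, $d\geq5$ and $D$ is not a cone. Reid's classification \cite[1.1--1.5]{R2} then gives the following. The normalization $\pi\colon\DD\to D$ is a Hirzebruch surface $\mathbb F_a$. The conductor is a reduced curve $C\subset\DD$ mapping two-to-one onto a line $\Lambda\subset D$. We have $H:=\pi^*\OO_D(1)=-K_{\DD}-C$, and $\OO_D$ consists of the functions on $\DD$ whose restriction to $C$ descends to $\Lambda$. There are two cases:
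\begin{enumerate}
\item[(i)] $a=d-4\geq1$, and $C$ is the negative section;
\item[(ii)] $a=d-2\geq3$, and $C$ is the union of the negative section and a fiber, glued by an isomorphism fixing their common point.
\end{enumerate}

Take standard charts $(x,y)$ and $(x',y')=(1/x,x^ay)$ on $\DD$, in which the negative section is $y=0$. In case (i) we may assume that the gluing is $(x,0)\sim(-x,0)$. In case (ii), a suitable choice of the section $y=\infty$ and of the scale of $y$ makes it $(s,0)\sim(0,s)$. The image of the first chart is a hypersurface $g(u,v,w)=0$, as follows.
\[
\begin{array}{c|c|c|c}
&(u,v,w)&g&\J\\ \hline
\text{(i)}&(x^2,\ y,\ xy)&w^2-uv^2&(w,\ uv,\ v^2)\\
\text{(ii)}&(x+y,\ xy,\ x^2y)&w^2-uvw+v^3&(2w-uv,\ vw,\ uw-3v^2)
\end{array}
\]
We grade these rings by $\deg x=\deg y=1$.

Let $\nil=\I_\Lambda/\J$, where $\I_\Lambda=\pi_*\OO_{\DD}(-C)$ is generated by $v,w$ in the chart. The sheaf $\nil$ vanishes where $D$ has normal crossings. In case (i) it is supported at the two pinch points, and has basis $y,y'$. In case (ii) it is supported at the origin, where it equals $v\cdot\C[u,v]/(uv,u^2-6v)$. It then has basis $v,w,v^2$, of degrees $2,3,4$. In both cases $H^0(\OO_Z)=\C\oplus H^0(\nil)$.

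\subsection{Vanishing and transitivity}

\begin{proposition}\label{P:nonnormal}
A non-normal $D$ satisfies \eqref{E:V}, and $\Gamma$ is transitive on $\Theta(D)$.
\end{proposition}

\begin{proof}
Derivations lift to the normalization \cite{Sei}, and hence preserve the conductor. This gives an exact sequence
\[
0\to\pi_*\T_{\DD}(-C)\to\T_D\to\T_\Lambda.
\]
The image of the last map has a nonzero section, coming from $x\p_x$ in case (i) and from $x\p_x+y\p_y$ in case (ii). So it is a line bundle of degree $\geq0$ on $\Lambda$. Moreover, $\T_{\DD}(kH-C)\simeq\Omega^1_{\DD}((k+1)H)$. On a smooth projective toric variety, a twist of $\Omega^p$ by an ample line bundle has no higher cohomology (Bott vanishing, see \cite{BTLM}). Hence $H^1(\T_D(k))=0$ for $k\geq0$.

Next, $H^1(\I_\Lambda(k))=H^1(\DD,K_{\DD}+(k+1)H)=0$ by Kodaira vanishing. To get $H^1(\J(k))=0$ for all $k\geq1$, it is therefore enough that $H^0(\I_\Lambda(1))\to H^0(\nil(1))$ be surjective. The source is $H^0(\DD,-K_{\DD}-2C)$. It contains
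\[
\sigma_j=x^jy^2\,\p_x\wedge\p_y=-x'^{\,a+2-j}y'^{\,2}\,\p_{x'}\wedge\p_{y'}
\]
for $0\leq j\leq a+2$ in case (i), and for $2\leq j\leq a+2$ in case (ii). The generator $du\wedge dv/\p_wg$ of $\omega_D$ equals $dx\wedge dy/y$, respectively $dx\wedge dy/xy$. So in case (i), $\sigma_0$ and $\sigma_{a+2}$ map to $y$ and $-y'$. In case (ii), $\sigma_2,\sigma_3,\sigma_4$ map to $v$, $w$ and $x^3y=uw-v^2\equiv2v^2$. This proves \eqref{E:V}.

For transitivity, fix $\theta\in\Theta(D)$ and consider
\[
\xi_j=x^jy^2\p_y=x'^{\,a-j}y'^{\,2}\p_{y'}.
\]
These are sections of $\T_{\DD}(-C)$, hence of $\T_D$, for $0\leq j\leq a$ in case (i) and for $1\leq j\leq a$ in case (ii). The field $\xi_j$ raises degrees by $j+1$. By \eqref{E:div}, $L_{\xi_j}\theta/\theta$ equals $\dv\xi_j$ up to terms of degree $>j+1$, where the divergence is taken in the coordinates $u,v,w$.

In case (i), each $\xi_j$ maps $\OO_D$ into $\I_\Lambda^2$, so $L_{\xi_j}\theta/\theta\in H^0(\nil)$. As $\xi_0=v^2\p_v+vw\p_w$, the component at the first pinch point is $3y$ for $j=0$. For $j\geq1$ it is zero by degree. By symmetry, $\xi_0$ and $\xi_a$ give the basis $3y,3y'$ of $H^0(\nil)$.

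In case (ii) we have
\begin{align*}
\xi_1&=(uv-w)\p_u+v^2\p_v+vw\p_w,&\dv\xi_1&=4v,\\
\xi_2&=v^2\p_u+vw\p_v+w^2\p_w,&\dv\xi_2&=3w,\\
\xi_3&=vw\p_u+w^2\p_v+(uw^2-v^2w)\p_w,&\dv\xi_3&=2uw-v^2\equiv5v^2.
\end{align*}
So the three elements $L_{\xi_j}\theta/\theta$ lie in $H^0(\nil)$ and form a basis of it. In both cases $V_\theta=H^0(\Omega^3_D)$.
\end{proof}

\section{Contractions of degree $\leq3$}\label{S:low}

\subsection{Relations among the partial derivatives}

Let $d\leq3$, and keep the notation of \S\ref{S:eq}. The weights $w_i$ of the variables $x_0,\dots,x_3$ add up to $N+1$. A vector field has \emph{weight} $j$ if it raises degrees by $j$. Put $\mathbf E=\frac1N\sum w_ix_i\p_i$, so that $\mathbf Ef=f$. We fix a form $\ell$ of degree 1 with no zero on $Z$. It exists also for $d=1$, since the base point of $|\OO_D(1)|$ is a smooth point of $D$.

Write $J(\cdot)$ for the ideal generated by the partial derivatives. Let $M=S/J(f)$, graded by degree. Let $K$ be the module of polynomial vector fields killing $f$, modulo the Koszul fields of $f$, graded by weight. Koszul fields have weight $\geq1$, because $w_i+w_j<N$ for $i\neq j$.

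Let $h(k)$ be the rank of $S_k\to H^0(\OO_Z(k))$. Multiplication by $\ell$ shows that $h$ is nondecreasing. Let $m_j$ be the coefficient of $s^{N+j}$ in $\prod_i(1-s^{N-w_i})/(1-s^{w_i})$. Then $m_{N-2}=1$, $m_j=0$ for $j>N-2$, and $m_1=1,3,6$ for $d=3,2,1$.

The first lemma is the weighted form of a theorem of Dimca \cite[\S3]{Dim}, with the proof by local duality indicated there.

\begin{lemma}\label{L:koszul}
The module $K$ has no nonzero submodule of finite length, and
\[
\dim K_j=\tau-h(N-2-j),\qquad\dim M_{N+j}=m_j+\dim K_j.
\]
\end{lemma}

\begin{proof}
The ideal $J(f)$ has codimension $\geq3$, so the only homology modules of the Koszul complex of the $\p_if$ are $M$ and $K$. Taking Euler characteristics gives the second formula. Since $\sum(N-w_i)=3N-1$, we also have $K_j=\Ext^3_S(M,S)_{j-2N+1}$. By local duality this is dual to $H^1_{\mathfrak m}(M)_{N-2-j}$, where $\mathfrak m=(x_0,\dots,x_3)$. As $H^1_{\mathfrak m}(M)_k$ is the cokernel of $S_k\to H^0(\OO_Z(k))$, the first formula follows. Finally, $\Ext^3_S(M,S)$ embeds in the quotient of $S$ by a regular sequence of length 3 in $J(f)$, and this quotient has depth 1.
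\end{proof}

Now let $F$ be admissible. The next lemma uses the Euler fields of the singular points of $D$ to generate $K$ locally; compare \cite{DS}.

\begin{lemma}\label{L:beta}
The $S$-linear map $\beta\colon K\to M$, $\xi\mapsto\xi f_{N+1}$, is injective.
\end{lemma}

\begin{proof}
By Lemma \ref{L:koszul} it suffices to check this at a nonzero point of the affine cone over $Z$. There we have analytic coordinates $(\ell,y)$ in which $f=\ell^Ng(y)$ and $f_{N+1}=\ell^{N+1}u(y)$. Here $u(0)\neq0$, and $Eg=g$ for an Euler field $E=\sum q_iy_i\p_i$. As in Lemma \ref{L:local}, $K$ is locally generated, as an $M$-module, by $\ell\p_\ell-NE$. This field sends $f_{N+1}$ to the unit $\ell^{N+1}((N+1)u-N\,Eu)$. So $\beta$ is an isomorphism at that point.
\end{proof}

Let $B_k\subset S_k$ be the space of forms $\xi f_{N+1}+\eta f$, where $\xi,\eta$ are vector fields of weights $k-N-1$, $k-N$, and $\xi f=0$. By the two lemmas, its codimension is $\dim M_k-\dim K_{k-N-1}$. Hence
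\begin{equation}\label{E:B}
B_k=S_k\ \text{ for }k\geq2N,\qquad
\dim S_{2N-1}/B_{2N-1}=\begin{cases}0&\text{if $D$ is smooth,}\\1&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{L:moves}
\begin{enumerate}
\item If $b\in B_k$ and $k\geq N+2$, a change of coordinates takes $F$ to $F+b$ plus terms of degree $>k$.
\item If $G$ has order $\geq2N$, then $G\in J(F)$, and a change of coordinates takes $F$ to $F+G$.
\item Let $\zeta$ be a formal vector field such that $\zeta F$ has order $\geq k$. Then, modulo Koszul fields of $F$, all terms of $\zeta$ have weight $\geq k-N-1$. The term of degree $k$ in $\zeta F$ lies in $B_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $b=\xi f_{N+1}+\eta f$ as above. Then $(\xi+\eta)F$ is $b$ plus higher terms, and $\xi+\eta$ has positive weights. So $\exp(\xi+\eta)$ proves (1). Iterating and using \eqref{E:B} gives (2).

For (3), let $\zeta_j$ be the term of lowest weight in $\zeta$. If $j<k-N-1$, then $\zeta_jf=0$ and $\zeta_jf_{N+1}+\zeta_{j+1}f=0$. By Lemma \ref{L:beta}, $\zeta_j$ is a Koszul field of $f$. Subtracting the corresponding Koszul field of $F$ raises $j$ and does not change $\zeta F$. Once $j\geq k-N-1$, the terms of degrees $k-1$ and $k$ in $\zeta F$ give the last assertion.
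\end{proof}

\subsection{The order of determinacy}

We use two theorems of K.~Saito on isolated hypersurface singularities. First, $\{F=0\}$ is quasi-homogeneous if and only if $F\in J(F)$ \cite{S1}. Second, if $F$ is weighted homogeneous of degree 1 and the socle of its Milnor algebra also has degree 1, then $F$ is of type $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$, up to adding squares of new variables \cite{S2}.

\begin{proposition}\label{P:det}
Let $d\leq3$. Two $N$-equivalent contractions are isomorphic. So are two $(N-1)$-equivalent contractions, provided that $D$ is smooth, or that their singularities are both quasi-homogeneous or both not.
\end{proposition}

\begin{proof}
The first assertion and the smooth case follow from Lemmas \ref{L:jets} and \ref{L:moves} and from \eqref{E:B}. So let $D$ be singular. Choose $P\in S_{2N-1}\setminus B_{2N-1}$ and put $F_c=F+cP$. By the same lemmas, every contraction $(N-1)$-equivalent to that of $F$ is isomorphic to that of some $F_c$.

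The spaces $B_k$ do not depend on $c$. By Lemma \ref{L:moves}, $P\notin J(F_c)$ and $\mathfrak mP\subset J(F_c)$. So $P$ spans the socle of the Gorenstein algebra $\hat S/J(F_c)$. Moreover, a series of order $\geq2N-1$ whose term of degree $2N-1$ lies in $\rho P+B_{2N-1}$ is congruent to $\rho P$ modulo $J(F_c)$, for every $c$.

\emph{At most one $F_c$ is quasi-homogeneous.} Suppose that $F_0$ is, and let $\zeta$ be its Euler field, so that $\zeta F_0=F_0$. Since $(\zeta-\mathbf E)F_0$ has order $\geq N+1$, Lemma \ref{L:moves}(3) shows that $\zeta$ has weights $\geq0$. Thus $\zeta P\equiv\rho P$ modulo $J(F_c)$, with $\rho$ independent of $c$. Taking $c=0$ shows that $\rho$ is the degree of the socle. If $\rho=1$, Saito's second theorem makes $q\in Y$ an isolated compound Du Val point, of type $cD_4$, $cA_3$ or $cA_2$. Such a point is terminal \cite{R3}, whereas $D$ has discrepancy zero. So $\rho\neq1$. Modulo $J(F_c)$ we now have, for $c\neq0$,
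\[
F_c\equiv F_c-\zeta F_c=c(P-\zeta P)\equiv c(1-\rho)P\not\equiv0 .
\]

\emph{The $F_c$ that are not quasi-homogeneous define isomorphic germs.} For such a $c$, the ideal generated by $F_c$ in $\hat S/J(F_c)$ is nonzero, so it contains the socle. Write $P=aF_c+\zeta F_c$, with $a\in\hat S$ and $\zeta$ a vector field. Then $(a\mathbf E+\zeta)F_c$ has order $\geq N+1$, so $\zeta$ has weights $\geq0$. The operator $\Delta=a+\zeta$ thus preserves the filtration. Hence $\exp(s\Delta)$ is defined for all $s\in\C$, and is a change of coordinates followed by multiplication by a unit. We have
\[
\exp(s\Delta)F_c=F_c+sP+\tfrac12s^2\Delta P+\cdots,
\]
and the added terms have order $\geq2N-1$. By Lemma \ref{L:moves}, this series defines the same germ as $F_{c+\gamma(s)}$, where $\gamma(s)=s+O(s^2)$ is an entire function. By Picard's theorem $\gamma$ omits at most one value. So $F_c$ and $F_{c'}$ define isomorphic germs for all $c'$ with at most one exception. As this holds for each $F_c$ that is not quasi-homogeneous, any two of them define isomorphic germs.
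\end{proof}

\subsection{Counting analytic types}

Let $\mathcal G$ be the group of graded automorphisms $\Phi$ of $S$ with $\Phi(f)=\chi(\Phi)f$ for a constant $\chi(\Phi)$. It acts on $M_{N+1}$ by $e\mapsto\chi(\Phi)^{-1}\Phi(e)$. Consider a change of coordinates that is the identity on the associated graded ring, followed by multiplication by a unit with constant term 1. It alters $f_{N+1}$ by an element of $J(f)_{N+1}$, and every such element occurs. So by Lemma \ref{L:jets}, two admissible series with initial term $f$ are 2-equivalent if and only if their classes $[f_{N+1}]\in M_{N+1}$ lie in the same $\mathcal G$-orbit.

\begin{proposition}\label{P:many}
If $d\leq2$, or if $d=3$ and $\tau\geq2$, there are uncountably many analytic types of extremal contractions with exceptional divisor $D$.
\end{proposition}

\begin{proof}
There are no Koszul fields of weight 0, so the Lie algebra of $\mathcal G$ is $\C\mathbf E\oplus K_0$. By Lemma \ref{L:koszul},
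\[
\dim M_{N+1}-\dim\mathcal G=m_1-1+h(N-2)-h(N-3).
\]
For $d\leq2$ this is at least 2. For $d=3$ it equals $h(1)-h(0)$, which is positive when $\tau\geq2$. The admissible classes form a nonempty Zariski open subset of $M_{N+1}$, which therefore contains uncountably many orbits. Lemma \ref{L:realize} completes the proof.
\end{proof}

\begin{proposition}\label{P:three}
Theorem \ref{T:class} holds for $d=3$. There are exactly two analytic types if $\tau=0$, and exactly one if $\tau=1$.
\end{proposition}

\begin{proof}
If $\tau=0$, then $M_4\simeq\C$ and there are two orbits. By Proposition \ref{P:det} there are two analytic types, given by $f$ and by $F=f+f_4$ with $f_4\notin J(f)$. Both are realized by Lemma \ref{L:realize}. The second is not quasi-homogeneous, since $\mathbf EF-F=f_4/3$ is not in $J(F)$ by Lemma \ref{L:moves}(3).

Let $\tau\geq1$. By Lemma \ref{L:koszul}, $\dim M_4=\tau$, and $h(4)=\tau$ because $K_{-3}=0$. So $M_4\simeq H^0(\OO_Z(4))$. As in Proposition \ref{P:four}, $\theta_\f=(\eta/f_4)|_Z$ for a generator $\eta$ of $\omega_{\PP^3}(4)$. Hence every element of $\Theta(D)$ occurs. Since automorphisms of $D$ are linear, the $\Gamma$-orbit of $\theta_\f$ determines the $\mathcal G$-orbit of $[f_4]$, that is, the 2-equivalence class. Theorem \ref{T:class} now follows from Proposition \ref{P:det}.

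Finally, let $\tau=1$. Then $\Theta(D)=\C^*$, so all contractions with divisor $D$ are 2-equivalent. As $K_1=0$, the forms in $B_5$ vanish at the node, and we may take $P=\ell f_4$ in the proof of Proposition \ref{P:det}. The operator $\Delta=3\ell(\mathbf E-1)$ has weight 1, and $\Delta F$ is $P$ plus higher terms. So $\exp(c\Delta)F-F_c$ has order $\geq6$. By Lemma \ref{L:moves}(2), all the $F_c$ define isomorphic germs.
\end{proof}

\section{Examples and proofs of the theorems}\label{S:ex}

\begin{example}\label{E:quartic}
The quartic surface $D=\{x_0x_1=x_2x_3=x_4^2\}$ has nodes at the first four coordinate points $p_0,\dots,p_3$. For $s\neq0$, the equations
\[
x_0x_1-x_4^2+x_2^3+x_3^3=0,\qquad x_2x_3-x_4^2+x_0^3+sx_1^3=0
\]
are admissible. The identity component of $\Aut(D)$ is the torus of diagonal matrices $(a,a^{-1},b,b^{-1},1)$. It acts on the four stalks of $\Omega^3_D$ by $a^{-3},a^3,b^{-3},b^3$. So $\theta(p_0)\theta(p_1)/\theta(p_2)\theta(p_3)$ is invariant under a subgroup of finite index in $\Gamma$. For our equations it is a constant multiple of $1/s$. Each of these contractions is therefore 2-equivalent to only finitely many others in the family, although $H^1(\T_D(1))=0$.
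\end{example}

\begin{example}\label{E:sharp}
For $d=3,2,1$ respectively, let
\begin{align*}
F_c&=x_1^3+x_2^3+x_3^3+x_0^4+c\,x_0^2x_1x_2x_3,\\
F_c&=x_1^4+x_2^4+x_3^2+x_0^5+c\,x_0^3x_1^2x_2^2,\\
F_c&=x_1^6+x_2^3+x_3^2+x_0^7+c\,x_0^5x_1^4x_2.
\end{align*}
Here $D$ is a cone over an elliptic curve, with vertex $(1:0:0:0)$, and $F_c$ is admissible. The last monomial $P$ has degree $2N-1$, so $F_0$ and $F_1$ are $(N-1)$-equivalent. The module $K$ is generated by $\p_0$, so $B_{2N-1}$ lies in the ideal $J(f)+(x_0^N)$, which does not contain $P$. As $F_0$ is quasi-homogeneous, the proof of Proposition \ref{P:det} shows that $F_1$ is not. The two contractions are therefore not isomorphic.
\end{example}

\begin{proof}[Proof of Theorem \ref{T:class}]
The data in the statement are analytic invariants. For $d\geq4$, condition \eqref{E:V} holds by Propositions \ref{P:V} and \ref{P:nonnormal}, so Proposition \ref{P:formal} shows that they determine the contraction. Every generator occurs for $d=4$ by Proposition \ref{P:four}. The case $d=3$ is Proposition \ref{P:three}.
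\end{proof}

\begin{proof}[Proof of the Main Theorem]
For $d\geq5$, the group $\Gamma$ is transitive on $\Theta(D)$ by Propositions \ref{P:five} and \ref{P:nonnormal}, so $\f$ is rigid by Theorem \ref{T:class}. For $d=4$, combine Theorem \ref{T:class} with Proposition \ref{P:four}. For $d\leq3$, use Propositions \ref{P:many} and \ref{P:three}, noting that $\tau=1$ exactly when the only singularity of $D$ is one node.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:order}]
For $d\geq5$ this is the Main Theorem. For $d=4$, the scheme $2D$ determines $(D,\C^*\theta_\f)$, hence $\f$, and Example \ref{E:quartic} shows that $D$ alone does not. For $d\leq3$, apply Proposition \ref{P:det} and Example \ref{E:sharp}. By Lemma \ref{L:realize}, all these examples come from extremal contractions of smooth projective 3-folds.
\end{proof}

\begin{thebibliography}{BTLM}

\bibitem[Arn]{Arn} V.~I.~Arnold, \emph{Normal forms of functions in neighbourhoods of degenerate critical points}, Russian Math. Surveys \textbf{29} (1974).

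\bibitem[Art]{Artin} M.~Artin, \emph{On the solutions of analytic equations}, Invent. Math. \textbf{5} (1968).

\bibitem[BTLM]{BTLM} A.~Buch, J.~F.~Thomsen, N.~Lauritzen and V.~Mehta, \emph{The Frobenius morphism on a toric variety}, Tohoku Math. J. \textbf{49} (1997).

\bibitem[Di]{Dim} A.~Dimca, \emph{Syzygies of Jacobian ideals and defects of linear systems}, arXiv:1210.1795.

\bibitem[DS]{DS} A.~Dimca and G.~Sticlaru, \emph{Syzygies of Jacobian ideals and weighted homogeneous singularities}, arXiv:1407.0168.

\bibitem[Gra]{Gra} H.~Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. \textbf{146} (1962).

\bibitem[Gro]{Gross} M.~Gross, \emph{Deforming Calabi--Yau threefolds}, Math. Ann. \textbf{308} (1997).

\bibitem[HW]{HW} F.~Hidaka and K.~Watanabe, \emph{Normal Gorenstein surfaces with ample anti-canonical divisor}, Tokyo J. Math. \textbf{4} (1981).

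\bibitem[HR]{HR} H.~Hironaka and H.~Rossi, \emph{On the equivalence of imbeddings of exceptional complex spaces}, Math. Ann. \textbf{156} (1964).

\bibitem[Ka]{Kap} G.~Kapustka, \emph{Primitive contractions of Calabi--Yau threefolds II}, J. London Math. Soc. \textbf{79} (2009); arXiv:0707.2488.

\bibitem[Lu]{Lu} I.~Luengo, \emph{The $\mu$-constant stratum is not smooth}, Invent. Math. \textbf{90} (1987).

\bibitem[Mo]{Mori} S.~Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. \textbf{116} (1982).

\bibitem[RS]{RS} G.~V.~Ravindra and V.~Srinivas, \emph{The Grothendieck--Lefschetz theorem for normal projective varieties}, J. Algebraic Geom. \textbf{15} (2006).

\bibitem[R1]{R1} M.~Reid, \emph{Canonical 3-folds}, Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers, Sijthoff and Noordhoff, 1980.

\bibitem[R2]{R2} M.~Reid, \emph{Nonnormal del Pezzo surfaces}, Publ. Res. Inst. Math. Sci. \textbf{30} (1994).

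\bibitem[R3]{R3} M.~Reid, \emph{Minimal models of canonical 3-folds}, Adv. Stud. Pure Math. \textbf{1} (1983).

\bibitem[S1]{S1} K.~Saito, \emph{Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen}, Invent. Math. \textbf{14} (1971).

\bibitem[S2]{S2} K.~Saito, \emph{Einfach-elliptische Singularit\"aten}, Invent. Math. \textbf{23} (1974).

\bibitem[Se]{Sei} A.~Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. \textbf{16} (1966).

\bibitem[T1]{T1} C.~Tam\'as, \emph{Analytic rigidity of $K$-trivial extremal contractions of smooth 3-folds}, arXiv:math/0204015.

\bibitem[T2]{T2} C.~Tam\'as, \emph{On the classification of crepant analytically extremal contractions of smooth three-folds}, Compos. Math. \textbf{140} (2004).

\bibitem[Wi]{Wilson} P.~M.~H.~Wilson, \emph{Symplectic deformations of Calabi--Yau threefolds}, J. Differential Geom. \textbf{45} (1997).

\end{thebibliography}

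\end{document}
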